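\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmperiod}{Theorem \ref{thm:period}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\mat}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}

\title{A short proof of the period formula \\ for the double pentagon and golden L}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
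We give a short, self-contained proof of the Combinatorial Period Theorem of Davis and Leli\`evre, which describes the two families of periodic trajectories in each periodic direction on the double pentagon. A single inequality for an explicit height reduces every direction on the golden L with slope in $\Q(\sqrt5)$ to the horizontal. The periods then come from a count sketched by Kontorovich and Zhang, which we reduce to the convexity of the pentagon. The proof uses no substitutions, and needs neither Veech's theorem nor Leutbecher's.
\end{abstract}

\section{Introduction, main result and background}

\subsection{Periodic trajectories and their periods}

Two basic questions about a surface glued from polygons are which directions carry a periodic trajectory, and how many edges such a trajectory crosses before it closes up. For the square torus, both are settled in a few lines. For the double pentagon, which governs billiards in the regular pentagon, Diana Davis and Samuel Leli\`evre \cite{DL} stated the answers in a form almost as simple as for the square. Here we give a proof that is also close to the one for the square.

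\subsection{Main result}

Let $\phi=(1+\sqrt5)/2$, so that $\phi^2=\phi+1$. The \emph{double pentagon} consists of a regular pentagon and its image under a half-turn, with parallel sides glued by translation to form five \emph{edges}. We take one side to be horizontal and the diagonals to have length $1$. The \emph{combinatorial period} of a periodic trajectory is the number of edge crossings in one circuit.

The \emph{golden L} is obtained by gluing opposite sides of the polygon
\[
L=\bigl([0,\phi]\times[0,1]\bigr)\cup\bigl([0,1]\times[0,\phi]\bigr).
\]
We identify trajectories on the two surfaces by means of the matrix
\[
P=\mat{1}{\cos(\pi/5)}{0}{\sin(\pi/5)}
\]
(Lemma \ref{lem:P}). Writing column vectors as pairs, let $\Sigma=\{(x,y): x>0,\ y\ge0\}$. Then $P\Sigma$ is the sector of angles $[0,\pi/5)$. Rotation by $\pi/5$ is a symmetry of the double pentagon that permutes its edges, so nothing is lost by considering only directions in $\Sigma$.

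\begin{thmperiod}[Combinatorial Period Theorem \cite{DL}]
A direction in $\Sigma$ carries a periodic trajectory on the golden L if and only if its slope lies in $\Q(\sqrt5)$. In such a direction the long saddle connection vector is $\vv=(a+b\phi,\,c+d\phi)$ for nonnegative integers $a,b,c,d$, and there are exactly two cylinders. Their trajectories have holonomy vectors $\vv$ and $\phi\vv$ on the golden L, and combinatorial periods
\[
2(a+b+c+d)\qquad\text{and}\qquad 2(a+2b+c+2d)
\]
on the double pentagon, respectively.
\end{thmperiod}

The proof occupies \S\ref{sec:L} and \S\ref{sec:periods}, and quotes no result about translation surfaces or Fuchsian groups. It also yields the other two main theorems of \cite{DL}, which arrange the vectors $\vv$ in a tree (Theorem \ref{thm:tree} and Corollary \ref{cor:tree}).

\subsection{The analogous argument for the square}

On the square torus, take a direction $(q,p)$ with $p,q$ coprime positive integers. The Euclidean algorithm shears it to $(1,0)$, and terminates because the integer $p+q$ drops at each step. The shears are symmetries of the torus, so every trajectory in this direction closes up, with holonomy vector $(q,p)$. Drawn in the square, it jumps back by $(1,0)$ at the right side and by $(0,1)$ at the top, so it makes $q+p$ crossings. We follow the same steps on the golden L. The main point is to find a replacement for the decreasing integer $p+q$.

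\subsection{Previous work on the period formula}

The theorem has two parts: the description of the periodic directions and their cylinders, and the count of crossings.

The first part is usually deduced from two theorems. William Veech \cite{V} determined the affine symmetry group of the double pentagon and showed that the periodic directions are its cusps. Armin Leutbecher \cite{Le} showed that the cusps of the corresponding Hecke group are the points of $\Q(\sqrt5)\cup\{\infty\}$. This is the route taken by Davis, Dmitry Fuchs and Serge Tabachnikov \cite[Theorem 1 and \S3.1]{DFT}. In \cite{DL}, the set of slopes and the decomposition into two cylinders are taken as known.

For the second part, Davis and Leli\`evre compute four substitutions on eight symbols, and compare their effect on letter counts with the effect of four matrices on $(a,b,c,d)$, by induction along the tree. An analogous formula follows from \cite[Theorems 7 and 10]{DFT}.

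The closest work to ours is a proof sketch by Alex Kontorovich and Xin Zhang \cite[\S2]{KZ}. Taking the description of the saddle connections as given, they use the irrationality of $\phi$ to read $a,b,c,d$ as the numbers of times a saddle connection crosses the four sides of the L. They then list the pair of pentagon edges that goes with each side. Our Proposition \ref{prop:count} is their count, carried out for periodic trajectories, with convexity in place of the list.

To obtain the whole theorem from that count one still needs the first part, and this is where our main simplification lies. The theorems of Veech and Leutbecher are replaced by one explicit twist (Lemma \ref{lem:twist}) and one application of the triangle inequality (Lemma \ref{lem:height}).

\subsection{Related work}

The correspondence between the two surfaces appears in work of Curtis McMullen \cite{M1} and in \cite{DL}, and the pentagon inscribed in $L$ is also used by Samuel Everett, Vanessa Lin and Aidan Mager \cite{ELM}. The twist is the classical one used by Veech \cite{V}. The matrices $\sigma_i$ and the associated continued fraction algorithm come from \cite{DFT,DL}.

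Descent on a height has been used before to prove Leutbecher's theorem and generalizations of it. Giovanni Panti \cite{P} shows that the Weil height decreases along certain blocks of steps of such an algorithm, which he finds and checks by computation. McMullen \cite{M2} uses a height attached to an Abelian variety with real multiplication. The height below has an elementary formula and decreases at every step; we know of no earlier use of it.

\section{The golden L and its periodic directions}\label{sec:L}

\subsection{From the golden L to the double pentagon}

\begin{definition}\label{def:L}
Name the right and top sides of $L$ as follows (Figure \ref{fig:L}):
\[
A=\{1\}\times[1,\phi],\quad B=\{\phi\}\times[0,1],\quad C=[1,\phi]\times\{1\},\quad D=[0,1]\times\{\phi\}.
\]
In the golden L they are glued to segments of the coordinate axes by subtracting
\begin{equation}\label{eq:jumps}
(1,0),\qquad(\phi,0),\qquad(0,1),\qquad(0,\phi),
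\end{equation}
respectively. The endpoints of all these segments become a single point, the \emph{singularity}.

A \emph{trajectory} is a straight path that avoids the singularity. A \emph{saddle connection} is a straight segment that meets the singularity exactly at its two ends. A \emph{cylinder} is a maximal band of parallel periodic trajectories. The \emph{holonomy vector} of a saddle connection, or of one circuit of a periodic trajectory, is the vector with the same length and direction.
\end{definition}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=2.3]
\fill[gray!25] (1,0)--(1.618,0)--(1,1)--(0,1.618)--(0,1)--cycle;
\draw (1,0)--(1.618,0)--(1,1)--(0,1.618)--(0,1)--cycle;
\draw[thick] (0,0)--(1.618,0)--(1.618,1)--(1,1)--(1,1.618)--(0,1.618)--cycle;
\node[right] at (1,1.4) {$A$};
\node[right] at (1.618,0.55) {$B$};
\node[above] at (1.4,1) {$C$};
\node[above] at (0.5,1.618) {$D$};
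\node at (0.45,0.95) {$\Pi$};
\node[left] at (0,1.31) {\scriptsize 1};
\node at (0.56,1.37) {\scriptsize 2};
\node at (0.66,0.22) {\scriptsize 3};
\node at (1.39,0.54) {\scriptsize 4};
\node[below] at (1.2,0) {\scriptsize 5};
\draw[blue,thick,->] (1.309,0)--(1.618,0.191);
\draw[blue,thick,->] (0,0.191)--(1.309,1);
\fill[blue] (1.309,0) circle (0.02);
\fill[blue] (1.533,0.138) circle (0.02);
\fill[blue] (0.5,0.5) circle (0.02);
\fill[blue] (1.085,0.862) circle (0.02);
\begin{scope}[xshift=3cm]
\fill[gray!25] (1,0)--(1.618,0)--(1,1)--(0,1.618)--(0,1)--cycle;
\draw[thick] (1,0)--(1.618,0)--(1,1)--(0,1.618)--(0,1)--cycle;
\draw[thick] (0,1)--(-0.618,1)--(0,0)--(1,-0.618)--(1,0);
\draw[dashed] (0,1)--(0,0)--(1,0);
\node at (0.72,0.72) {$\Pi$};
\node at (0.3,0.3) {$\Pi^*$};
\end{scope}
\end{tikzpicture}
\caption{Left: the pentagon $\Pi$ inside $L$, and a periodic trajectory with holonomy vector $(\phi,1)$. Each of its two chords meets the boundary of $\Pi$ twice. Right: the three remaining triangles form the second pentagon.}\label{fig:L}
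\end{figure}

Let $\Pi\subset L$ be the pentagon with vertices $(1,0)$, $(\phi,0)$, $(1,1)$, $(0,\phi)$, $(0,1)$.

\begin{lemma}\label{lem:P}
The image of the golden L under $P$ is the double pentagon, and $P\Pi$ is one of its two pentagons.
\end{lemma}

\begin{proof}
In complex notation $P(x,y)=x+y\omega$, where $\omega=e^{i\pi/5}$ satisfies $\omega^2=\phi\omega-1$. The successive sides of $\Pi$ are $1/\phi$ times
\[
(1,0),\quad(-1,\phi),\quad(-\phi,1),\quad(0,-1),\quad(\phi,-\phi),
\]
and $P$ sends these five vectors to $1,\omega^2,\omega^4,\omega^6,\omega^8$. So $P\Pi$ is regular, with a horizontal side of length $1/\phi$ and diagonals of length $1$.

The rest of $L$ consists of three triangles, with right angles at $(0,0)$, $(\phi,1)$ and $(1,\phi)$. Translate the second by $(-\phi,0)$ and the third by $(0,-\phi)$, which carries out the gluings of $B$ and $D$. The triangles now tile the pentagon $\Pi^*=(1,1)-\Pi$. Its sides are the three hypotenuses and the translates of $A$ and $C$, and each is glued to the parallel side of $\Pi$.
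\end{proof}

\subsection{Cylinders and saddle connections}

\begin{definition}
A vector $\vv$ is \emph{standard} if, in the direction of $\vv$, the golden L decomposes into three saddle connections, with holonomy vectors $\vv$, $\vv$, $\vv/\phi$, and two cylinders, whose trajectories have holonomy vectors $\vv$ and $\phi\vv$. Thus $\vv$ is both the \emph{long saddle connection vector} and the \emph{short cylinder vector} of its direction.
\end{definition}

We produce standard vectors with the following matrices, all of determinant $1$:
\[
\sigma_0=\mat1\phi01,\qquad \sigma_1=\mat\phi\phi1\phi,\qquad \sigma_2=\mat\phi1\phi\phi,\qquad \sigma_3=\mat10\phi1 .
\]

\begin{lemma}\label{lem:twist}
The vector $(1,0)$ is standard. If $\vv$ is standard, then so is each $\sigma_i\vv$.
\end{lemma}

\begin{proof}
Remove the horizontal saddle connections $[0,1]\times\{0\}$, $[0,1]\times\{1\}$ and $[1,\phi]\times\{0\}$, which have lengths $1$, $1$ and $1/\phi$. What remains is the cylinder $1<y<\phi$, of circumference $1$, and the cylinder $0<y<1$, of circumference $\phi$. So $(1,0)$ is standard.

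On these two cylinders consider the maps
\[
(x,y)\mapsto\bigl(x+\phi(y-1) \bmod 1,\ y\bigr)\qquad\text{and}\qquad (x,y)\mapsto\bigl(x+\phi y \bmod \phi,\ y\bigr),
\]
respectively. Since $\phi(\phi-1)=1$, each is the identity on the boundary of its cylinder. Together they form a homeomorphism of the golden L that fixes the singularity and is affine elsewhere, with derivative $\sigma_0$. It permutes the saddle connections and the cylinders of the surface, and multiplies their holonomy vectors by $\sigma_0$. Hence $\sigma_0^{\pm1}$ preserves the set of standard vectors. So does $\sigma_3^{\pm1}$, by exchanging $x$ and $y$, and so does $\vv\mapsto-\vv$, by reversing the direction of travel. Finally,
\[
\sigma_1=-\sigma_3\sigma_0^{-1}\sigma_3\qquad\text{and}\qquad\sigma_2=-\sigma_0\sigma_3^{-1}\sigma_0. \qedhere
\]
\end{proof}

\subsection{From slopes to saddle connection vectors}

Write $x\mapsto x'$ for the automorphism of $\Q(\sqrt5)$ that sends $\sqrt5$ to $-\sqrt5$. In particular $\phi'=-1/\phi$.

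\begin{definition}
The \emph{height} of a vector $\ww=(x,y)\in\Z[\phi]^2$ is
\[
H(\ww)=|xy'|+|x'y|.
\]
\end{definition}

With $z=xy'$ we have $H(\ww)^2=(z^2+z'^2)+2|zz'|$. Traces and norms of elements of $\Z[\phi]$ are integers, so $H(\ww)^2$ is a nonnegative integer.

\begin{lemma}\label{lem:height}
If $\uu\in\Z[\phi]^2$ has positive coordinates, then $H(\uu)<H(\sigma_i\uu)$ for each $i$.
\end{lemma}

\begin{proof}
Each $\sigma_i$ has the form $\left[\begin{smallmatrix}p&q\\ r&p\end{smallmatrix}\right]$ with $p,q,r\in\{0,1,\phi\}$. Write $\uu=(s,t)$ and $\sigma_i\uu=(x,y)$. Then $x,y>0$, and
\[
x=ps+qt,\quad y=rs+pt,\qquad\qquad s=px-qy,\quad t=py-rx.
\]
Conjugate the last two equations. Since $|\phi'|<\phi$, the triangle inequality gives
\[
|s'|\le p|x'|+q|y'|,\qquad |t'|\le r|x'|+p|y'|.
\]
At least one of these is strict, because one of $p,q,r$ equals $\phi$ and $x',y'\ne0$. Therefore
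\[
H(\uu)=s|t'|+t|s'|<(rs+pt)|x'|+(ps+qt)|y'|=y|x'|+x|y'|=H(\sigma_i\uu). \qedhere
\]
\end{proof}

Call a word $k_1\cdots k_n$ in the letters $0,1,2,3$ \emph{reduced} if it is empty or $k_n\neq0$.

\begin{theorem}\label{thm:tree}
For each direction in $\Sigma$ with slope in $\Q(\sqrt5)$, there is exactly one reduced word such that $\vv=\sigma_{k_1}\cdots\sigma_{k_n}(1,0)$ points in that direction. The vector $\vv$ is standard.
\end{theorem}

\begin{proof}
The cones $\sigma_0\Sigma,\dots,\sigma_3\Sigma$ partition $\Sigma$, since they consist of the vectors of $\Sigma$ with slopes in $[0,1/\phi)$, $[1/\phi,1)$, $[1,\phi)$ and $[\phi,\infty)$. Choose $\ww_0\in\Z[\phi]^2$ in the given direction. As long as $\ww_{j-1}$ is not horizontal, write $\ww_{j-1}=\sigma_{k_j}\ww_j$ with $\ww_j\in\Sigma$. Since $\det\sigma_{k_j}=1$, the vector $\ww_j$ is again in $\Z[\phi]^2$.

If this went on forever, then by Lemma \ref{lem:height} the nonnegative integers $H(\ww_j)^2$ would decrease strictly forever. So the process stops at some $\ww_n=(\ell,0)$ with $\ell>0$, and $\vv=\ww_0/\ell$ has the required form. The word is reduced because $\sigma_0$ fixes horizontal vectors, and $\vv$ is standard by Lemma \ref{lem:twist}.

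For uniqueness, a nonempty reduced word gives a non-horizontal vector in $\sigma_{k_1}\Sigma$. So the direction determines whether the word is empty, and if it is not, determines $k_1$. Apply $\sigma_{k_1}^{-1}$ and repeat.
\end{proof}

\section{Combinatorial periods on the double pentagon}\label{sec:periods}

\subsection{Counting crossings}

\begin{proposition}[compare {\cite[\S2]{KZ}}]\label{prop:count}
Suppose that a periodic trajectory with direction in $\Sigma$ crosses $A,B,C,D$ respectively $a,b,c,d$ times in one circuit. Then its holonomy vector on the golden L is $(a+b\phi,\,c+d\phi)$, and its combinatorial period on the double pentagon is $2(a+b+c+d)$.
\end{proposition}

\begin{proof}
Drawn in the polygon $L$, the trajectory consists of $a+b+c+d$ \emph{chords}. Each runs from a coordinate axis to one of $A,B,C,D$, where the trajectory jumps back by the corresponding vector in \eqref{eq:jumps}. The trajectory returns to its starting point, so the sum of the chords equals the sum of these vectors, which is $(a+b\phi,\,c+d\phi)$.

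Every chord enters the interior of $\Pi$. Indeed, either it starts on a side of $\Pi$, or it starts on a leg of the triangle at the origin and leaves that triangle through the hypotenuse. Every chord ends outside $\Pi$, because $A,B,C,D$ meet $\Pi$ only at the singularity. Since $\Pi$ is convex, each chord meets its boundary exactly twice. By Lemma \ref{lem:P}, the five sides of $\Pi$ represent the five edges of the double pentagon, once each. So there are two edge crossings for each chord.
\end{proof}

\subsection{Periods of the short and long trajectories}

\begin{theorem}[Combinatorial Period Theorem]\label{thm:period}
A direction in $\Sigma$ carries a periodic trajectory on the golden L if and only if its slope lies in $\Q(\sqrt5)$. In such a direction the long saddle connection vector is $\vv=(a+b\phi,\,c+d\phi)$ for nonnegative integers $a,b,c,d$, and there are exactly two cylinders. Their trajectories have holonomy vectors $\vv$ and $\phi\vv$ on the golden L, and combinatorial periods $2(a+b+c+d)$ and $2(a+2b+c+2d)$ on the double pentagon, respectively.
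\end{theorem}

\begin{proof}
A periodic trajectory has slope in $\Q(\sqrt5)$ by Proposition \ref{prop:count}. Conversely, a direction with such a slope contains a standard vector $\vv$ by Theorem \ref{thm:tree}. So $\vv$ is the long saddle connection vector, and there are exactly two cylinders, with holonomy vectors $\vv$ and $\phi\vv$.

Proposition \ref{prop:count}, applied in the short cylinder, gives $\vv=(a+b\phi,\,c+d\phi)$ with $a,b,c,d$ nonnegative integers, and gives the period $2(a+b+c+d)$. Since $\phi$ is irrational, a vector of $\Z[\phi]^2$ determines its four integer coefficients. In the long cylinder we have
\[
\phi\vv=\bigl(b+(a+b)\phi,\ d+(c+d)\phi\bigr),
\]
so the four crossing numbers there are $b$, $a+b$, $d$, $c+d$, and the period is $2(a+2b+c+2d)$.
\end{proof}

\begin{example}
For slope $2$, the descent in Theorem \ref{thm:tree} is
\[
(1,2)\ \xrightarrow{\ \sigma_3^{-1}\ }\ (1,\phi^{-2})\ \xrightarrow{\ \sigma_0^{-1}\ }\ (\phi^{-2},\phi^{-2})\ \xrightarrow{\ \sigma_2^{-1}\ }\ (\phi^{-3},0),
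\]
with heights $4,3,2,0$. Hence $\vv=\phi^3(1,2)=(1+2\phi,\,2+4\phi)$, and the two periods are $18$ and $30$.
\end{example}

\section{Applications and a further question}

The proof of the main theorem is complete. We now recover the statements that accompany it in \cite{DL}.

\subsection{The tree of short cylinder vectors}

\begin{corollary}[Tree Theorem {\cite[\S2.2]{DL}}]\label{cor:tree}
The map $k_1\cdots k_n\mapsto\sigma_{k_1}\cdots\sigma_{k_n}(1,0)$ is a bijection from the reduced words to the short cylinder vectors in $\Sigma$.
\end{corollary}

\begin{proof}
Each such product lies in $\Sigma$ and is a short cylinder vector by Lemma \ref{lem:twist}. Every short cylinder vector in $\Sigma$ has slope in $\Q(\sqrt5)$ by Proposition \ref{prop:count}, so it comes from exactly one reduced word by Theorem \ref{thm:tree}.
\end{proof}

\subsection{Cutting sequences}

Number the sides of $\Pi$ as in Figure \ref{fig:L}: side $1$ is vertical, side $5$ is horizontal, and sides $2,3,4$ face the corners $(1,\phi)$, $(0,0)$, $(\phi,1)$, respectively. The \emph{cutting word} of a periodic trajectory is the cyclic word of edges that it crosses in one circuit. Part (1) below gives the stronger form of the period formula in \cite[\S3.6]{DL}. Part (2) shows that the combinatorial period is also the least period of the sequence of edges crossed.

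\begin{corollary}
Consider a periodic trajectory with holonomy vector $\ww=(a+b\phi,\,c+d\phi)\in\Sigma$, where $a,b,c,d$ are integers.
\begin{enumerate}
\item In its cutting word, the transitions $12$ and $21$ each occur $a$ times, $34$ and $43$ each occur $b$ times, $45$ and $54$ each occur $c$ times, and $23$ and $32$ each occur $d$ times.
\item Its cutting word is not a power of a shorter word.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A chord enters $\Pi$ through $1$, $3$ or $5$ and leaves through $2$ or $4$. Passing to the next chord across $A,B,C,D$ gives the transitions $21,43,45,23$, which therefore occur $a,b,c,d$ times. Neither coordinate decreases along a chord, so $1$ is always followed by $2$, and $5$ by $4$. Thus $12$ occurs $a$ times and $54$ occurs $c$ times. The other $d$ crossings of edge $2$, and the other $b$ crossings of edge $4$, must be preceded by $3$.

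(2) Locate a point $\mathbf p$ on a crossed side of $\Pi$ by the number $\det(\ww,\mathbf p)$. This number is constant along chords, and the jump between two chords is determined by the transition. So each transition changes it by an amount that depends only on the two labels. If the cutting word is $W^k$, then each repetition of $W$ moves the crossing point on the initial edge by the same amount $\delta$. Since $k\delta=0$, the trajectory closes up after one repetition, and $k=1$.
\end{proof}

\subsection{A question}

The essential input to Lemma \ref{lem:height} is that every entry $e$ of each $\sigma_i$ satisfies $|e'|\le e$, with strict inequality for at least one entry.

\begin{question}
Does every Veech surface with real quadratic trace field have a continued fraction algorithm whose matrices satisfy this condition in suitable coordinates?
\end{question}

\end{document}
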